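# Lossless Analog Compression from Structured Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smallest error probability with which an arbitrary random vector $\mathsf x\in\mathbb R^m$ can be recovered from $n$ linear measurements $A\mathsf x$, when the rows of $A$ are chosen generically from any nondegenerate smooth family. Such families include unstructured, rank-one, Vandermonde, and Fourier measurements. The probability of correct decoding equals the mass of the singular part of the distribution of $A\mathsf x$ plus an explicit integral over the $n$-rectifiable part of the distribution of $\mathsf x$. This yields necessary and sufficient conditions for lossless recovery and for a strong converse. The achievability part holds even along a single explicit curve of matrices. These results strengthen the achievability theorem of Alberti *et al.* and its improvements by Barański *et al.*, Riegler *et al.*, and Tasso, and they require no transversality. As a by-product, we obtain the Besicovitch–Federer projection theorem for the measurement families in question.

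## I. Introduction

Compressed sensing asks when a vector $x\in\mathbb R^m$ is determined by $n\le m$ linear measurements $Ax$. Wu and Verdú [1] cast this as a source coding problem for a random vector $\mathsf x$. Alberti, Bölcskei, De Lellis, Koliander, and Riegler [2, Theorem II.1] proved that Lebesgue-almost all (a.a.) $A\in\mathbb R^{n\times m}$ admit a zero-error decoder if $n>K(\mathsf x)$. Here $K(\mathsf x)$ is the infimal lower modified Minkowski dimension of a set carrying $\mathsf x$. They also gave a strong converse for $s$-analytic vectors and $n<s$, and left the case $n=s$ open.

Later work falls into two groups. For *unstructured* matrices, Barański, Gutman, and Śpiewak [3] showed that it suffices for $\mathsf x$ to be carried by an $\mathscr H^n$-null set. They also proved that generic lossless recovery fails above Hausdorff dimension $n$ [4]. The strongest results we know of are due to Tasso [5]. He proved that singularity of typical projections implies their almost sure injectivity (Theorem 1.2), characterized typical injectivity (Corollary 1.3), and showed that atoms of typical slices over the absolutely continuous part force rectifiability (Theorem 1.4). He also treats generalized projections on metric spaces.

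Less is known for *structured* matrices. For rank-one measurements, Riegler *et al.* [6] proved that it suffices for $n$ to exceed the Hausdorff dimension of a set carrying $\mathsf x$. At the critical dimension, the usual projection arguments rely on transversality (see [7]), which structured families lack: the graphs of two polynomials, for example, can touch without crossing. The theory of restricted projections [8]–[11] overcomes this obstacle for questions of dimension and of positive measure. To our knowledge, it has not addressed almost sure injectivity or the Besicovitch–Federer theorem.

*Contributions.* We show that the singular part of the measurements can always be decoded (Theorem II.1). This holds for generic rows from any nondegenerate family, and also for a.a. matrices on one explicit curve. Thus one generic parameter replaces the $nm$ generic parameters of [2]. For independently chosen rows, we then compute the minimum error probability for every distribution (Theorem III.1). In the unstructured case, this formula adds to [5] essentially only the localization of injectivity to the singular part. The main contribution is its validity in the presence of tangencies of any finite order. Our decoder uses the distribution of $\mathsf x$, and we make no claim about its complexity.

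The achievability proof lifts the signals to a jet space and applies the method of De Philippis and Rindler [12], in the hypoelliptic form developed in [13]. The converse rests on an argument about crossings of graphs. Its crossing estimate and extremal choice are modeled on the classical arguments of Besicovitch and Federer [14, Lemma 15.14 and Chapter 18]. Reducing the dimension by slicing is an idea used by White [15].

*Organization of the paper.* Section II presents achievability, Section III the exact error probability, and Section IV the strong converse. Sections V and VI contain the main proofs. Appendices A and B prove two auxiliary lemmata, and Appendix C collects measure-theoretic tools.

*Notation.* The distribution of $\mathsf x$ is $\mu$, and $f\mu$ is its image under a mapping $f$. Lebesgue and Hausdorff measure are $\lambda^n$ and $\mathscr H^n$, and $B(x,r)$ is an open ball. We write $|\cdot|$ for the Euclidean norm and for $\lambda^1$. Further, $\|f\|_J=\sup_J|f|$, and $\|\beta\|$ is the total variation of a measure $\beta$. A set is *countably $n$-rectifiable* if $\mathscr H^n$-a.a. of it is covered by countably many Lipschitz images of subsets of $\mathbb R^n$, or equivalently by countably many $n$-dimensional $C^1$-submanifolds. It is *purely $n$-unrectifiable* if it meets every such set in an $\mathscr H^n$-null set. Finally, $P_{\rm e}(A)$ is the infimum of $\mathrm P[h(A\mathsf x)\ne\mathsf x]$ over Borel mappings $h$, and $P_{\rm s}(A)$ is the mass of the part of $A\mu$ that is singular with respect to $\lambda^n$.

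## II. Achievability

We use a linear version of the nondegeneracy condition in [16].

**Definition II.1.** Let $\Omega\subseteq\mathbb R^d$ be open and nonempty. A $C^\infty$-mapping $a\colon\Omega\to\mathbb R^m$ is *nondegenerate* if, for a.a. $\omega$, the vectors $\partial^\alpha a(\omega)$, $\alpha\in\mathbb N_0^d$, span $\mathbb R^m$. A statement holds for *generic $A$* if it holds for
$$A=(a(\omega_1)\ \cdots\ a(\omega_n))^{\mathsf T}$$
and a.a. $(\omega_1,\dots,\omega_n)\in\Omega^n$. If $d=1$, we also set
$$W_t=(a(t)\ \ a'(t)\ \cdots\ a^{(n-1)}(t))^{\mathsf T}.$$

**Example II.1.** A real analytic $a$ on a connected domain is nondegenerate exactly when its image spans $\mathbb R^m$. This covers

- unstructured matrices, $a(\omega)=\omega$;
- rank-one measurements, $a(u,v)=u\otimes v$;
- lifted phaseless measurements, $a(u)=uu^{\mathsf T}$, acting on symmetric matrices;
- samples of polynomials, $a(t)=(1,t,\dots,t^{m-1})$, and of trigonometric polynomials.

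From now on, $a$ is nondegenerate and $\mathsf x\in\mathbb R^m$ is arbitrary.

**Theorem II.1 (Achievability).** There is a Borel mapping $g\colon\mathbb R^{n\times m}\times\mathbb R^n\to\mathbb R^m$ such that
$$\mathrm P[g(A,A\mathsf x)\ne\mathsf x]\le 1-P_{\rm s}(A)$$

i) for generic $A$, and

ii) if $d=1$, for $A=W_t$ and a.a. $t\in\Omega$.

*Proof.* See Section V. ∎

**Corollary II.1.** If $\mathsf x$ is carried by an $\mathscr H^n$-null set, in particular if $n>K(\mathsf x)$, then the error probability is zero in both i) and ii).

*Proof.* Linear mappings send $\mathscr H^n$-null sets to $\lambda^n$-null sets, so $P_{\rm s}\equiv1$. Hausdorff dimension does not exceed lower modified Minkowski dimension. ∎

The case $a(\omega)=\omega$ recovers [2, Theorem II.1]. Among analytic families on connected domains, nondegeneracy is also necessary. Without it, some $v\neq0$ lies in every kernel, and the uniform distribution on $\{0,v\}$ has $P_{\rm s}=1$ and $P_{\rm e}=1/2$.

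Behind Theorem II.1 is a property of the conditional distributions $\mu_{A,y}$ of $\mathsf x$ given $A\mathsf x=y$. Set
$$w_A(x)=\mu_{A,Ax}(\{x\}),\qquad N_A=\Big\{y:\sup_{r>0}\frac{A\mu(B(y,r))}{r^n}=\infty\Big\},\qquad S_A=A^{-1}(N_A).$$
A superscript indicates the underlying measure when it is not $\mu$. By the differentiation theorem [14, Theorem 2.12], $\lambda^n(N_A)=0$ and $A\mu$ is absolutely continuous outside $N_A$. Hence
$$\mu(S_A)=P_{\rm s}(A),\qquad A(\mu|_{S_A^c})\ll\lambda^n,\qquad \mu|_{S_A^c}\ll\mathscr H^n. \tag{1}$$

**Proposition II.1.** In both cases of Theorem II.1, $w_A(x)=1$ for $\mu$-a.a. $x\in S_A$.

*Proof.* See Section V. ∎

## III. Rectifiability and the Exact Error Probability

Let $R=R_n(\mu)$ be the Borel set on which the density
$$\theta(x)=\lim_{r\to0}\frac{\mu(B(x,r))}{\alpha_nr^n}$$
exists and is positive and finite, where $\alpha_n$ is the volume of the unit ball in $\mathbb R^n$. This set carries the rectifiable part of $\mu$.

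**Lemma III.1.** The set $R$ is countably $n$-rectifiable, and $\mu|_R=\theta\mathscr H^n|_R$. If $E$ is a countably $n$-rectifiable Borel set with $\mu|_E\ll\mathscr H^n$, then $\mu(E\setminus R)=0$.

*Proof.* See Appendix C. ∎

Let $J_A(x)$ be the absolute determinant of $A$ restricted to the approximate tangent plane of $R$ at $x$, and let $R_A=\{x\in R:J_A(x)>0\}$. Define
$$p_{\rm sum}(y)=\sum_{x\in R_A,\,Ax=y}\frac{\theta(x)}{J_A(x)},\qquad p_{\max}(y)=\sup_{x\in R_A,\,Ax=y}\frac{\theta(x)}{J_A(x)},$$
with value zero for an empty fiber.

**Theorem III.1 (Exact error probability).** For generic $A$,
$$
\begin{aligned}
P_{\rm e}(A)&=1-P_{\rm s}(A)-\int p_{\max}\,d\lambda^n\\
&=\mu\big(\mathbb R^m\setminus(S_A\cup R)\big)+\int(p_{\rm sum}-p_{\max})\,d\lambda^n .
\end{aligned}\tag{2}
$$
The decoder of Theorem II.1 can be chosen to attain this value.

*Proof.* See Section VI. ∎

The key step is that conditional atoms have no source other than singularity and rectifiability. For $a(\omega)=\omega$, this is contained in [5, Theorem 1.4].

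**Proposition III.1.** For generic $A$, $w_A(x)=0$ for $\mu$-a.a. $x\notin S_A\cup R$.

*Proof.* See Section VI. ∎

**Corollary III.1.** For generic $A$, $P_{\rm e}(A)=0$ if and only if $A(\mu|_{R^c})$ is singular and $\lambda^n$-a.a. fibers of $A$ contain at most one point of $R_A$.

*Proof.* By (1), these conditions express the vanishing of the two terms in the second line of (2). ∎

We also obtain a projection theorem of Besicovitch–Federer type.

**Corollary III.2.** Let $E$ be a purely $n$-unrectifiable Borel set of $\sigma$-finite $\mathscr H^n$-measure. Then $\lambda^n(AE)=0$ for generic $A$. Consequently, every $\mathsf x$ carried by $E$ has $P_{\rm e}(A)=0$ for generic $A$.

*Proof.* For the first claim we may assume $0<\mathscr H^n(E)<\infty$. Let $\mu$ be the normalization of $\mathscr H^n|_E$, so that $\mu(R)=0$. Almost all fibers of $A$ meet $E$ in finite sets [14, Theorem 7.7]. Hence $w_A>0$ at $\mu$-a.a. points outside $S_A$. Proposition III.1 gives $\mathscr H^n(E\setminus S_A)=0$, so $AE\subseteq N_A\cup A(E\setminus S_A)$ is null. The second claim follows from Theorem II.1. ∎

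**Example III.1.** Let $n<m$, and let $C$ be the symmetric Cantor set with ratio $2^{-m/n}$. Let the entries of $\mathsf x$ be independent, each with the natural distribution on $C$. Then $\mu$ is a multiple of $\mathscr H^n|_{C^m}$ and $K(\mathsf x)=n$. All projections of $C^m$ onto $n$ coordinates are null, so $C^m$ is purely $n$-unrectifiable by the area formula. The polynomial with coefficient vector $\mathsf x$ is therefore almost surely determined by its values at $n$ generic points.

## IV. Strong Converse

**Corollary IV.1.** For generic $A$, $P_{\rm e}(A)=1$ if and only if $A\mu\ll\lambda^n$ and $\mu(R)=0$.

*Proof.* Sufficiency is immediate from (2). Conversely, $P_{\rm e}(A)=1$ forces $P_{\rm s}(A)=0$ and $p_{\max}=0$ almost everywhere. Then $p_{\rm sum}=0$ almost everywhere, and the second line of (2) gives $\mu(R)=0$. ∎

As in [2], call $\mathsf x$ *$s$-rectifiable* if $\mu\ll\mathscr H^s|_E$ for a countably $s$-rectifiable set $E$. An example in [2] shows that a particular matrix with $n<s$ can compress such a vector losslessly. These matrices are exceptional within every nondegenerate family.

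**Corollary IV.2.** For $s$-rectifiable $\mathsf x$ and generic $A$,
$$P_{\rm e}(A)=\begin{cases}0,&n>s,\\ \int(p_{\rm sum}-p_{\max})\,d\lambda^n<1,&n=s,\\ 1,&n<s.\end{cases}$$

*Proof.* The case $n>s$ is Corollary II.1. If $n=s$, then $\mu(R)=1$, and we apply (2) and Corollary IV.1.

If $n<s$, then $\mu(R)=0$. All derivatives of a smooth function vanish at a.a. of its zeros, so $\{\omega:\langle a(\omega),v\rangle=0\}$ is null for $v\neq0$. Choosing the rows successively, we see that generic $A$ has rank $n$ on any fixed $s$-plane. By Fubini's theorem, for generic $A$ the measure $\mu$ is carried by countably many $s$-dimensional $C^1$-submanifolds on which $A$ is a submersion. Thus $A\mu\ll\lambda^n$, and Corollary IV.1 applies. ∎

## V. Proof of Theorem II.1 (Achievability)

Appendix C constructs a Borel decoder $g$ that selects a heaviest atom of $\mu_{A,y}$. For every $A$, it satisfies
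$$\mathrm P[g(A,A\mathsf x)=\mathsf x]=1-P_{\rm e}(A)=\int\max_x\mu_{A,y}(\{x\})\,d(A\mu)(y). \tag{3}$$
By (1) and (3), it suffices to prove Proposition II.1.

### A. Reduction to Curves

Let $I$ be a bounded open interval, let $b$ be an $\mathbb R^m$-valued $C^\infty$-mapping defined near $\bar I$, and put $F_v(t)=\langle b(t),v\rangle$. We call $b|_I$ a *regular arc* if there are $k$ and $B\ge1$ such that

- **(R1)** $b(t),b'(t),\dots,b^{(k)}(t)$ span $\mathbb R^m$ for every $t\in\bar I$;
- **(R2)** $|J|\,\|F_v'\|_J\le B\|F_v\|_J$ for all $v$ and all compact intervals $J\subset I$.

By (R1), for $v\ne0$ the function $F_v$ has finitely many zeros in $\bar I$, each of finite order.

**Lemma V.1.** If $\mathcal Z\subseteq\mathbb R^m$ is Borel and $b^{-1}(\mathcal Z)$ is null for every regular arc $b$, then $a^{-1}(\mathcal Z)$ is null. If $d=1$, a.a. of $\Omega$ is covered by countably many intervals on which $a$ is a regular arc.

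*Proof.* See Appendix A. ∎

To treat one row at a time, let $a_i$ be the $i$-th row of $A$ and let $A^i$ consist of the other rows. Write $y=(y_i,y')$ and $\nu_{y'}=\mu_{A^i,y'}$, with $\nu_{y'}=\mu$ if $n=1$. Conditioning first on $y'$ and then on $y_i$ gives
$$w_A(x)=w^{\nu_{y'}}_{a_i}(x)\quad\text{for $A^i\mu$-a.a. $y'$ and $\nu_{y'}$-a.a. }x. \tag{4}$$

**Lemma V.2.** Let $\mathcal P(\nu,u,x)$ be a Borel property of a probability measure $\nu$, a row $u$, and a point $x$. Suppose that, for every $\nu$ and every regular arc $b$, $\mathcal P(\nu,b(t),x)$ holds for $(\lambda^1\times\nu)$-a.a. $(t,x)$. Then, for generic $A$ and every $i$, $\mathcal P(\nu_{y'},a_i,x)$ holds for $A^i\mu$-a.a. $y'$ and $\nu_{y'}$-a.a. $x$.

*Proof.* The function $f(\nu,u)=\nu\{x:\mathcal P(\nu,u,x)\text{ fails}\}$ is Borel. Lemma V.1 gives $\int f(\nu,a(\omega_i))\,d\omega_i=0$ for every $\nu$. Neither $\nu_{y'}$ nor $A^i\mu$ depends on $\omega_i$. Insert $\nu=\nu_{y'}$, integrate over $y'$ and the remaining parameters, and apply Tonelli's theorem. ∎

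### B. The Matrices $W_t$

For $l\ge0$, consider on $\mathbb R^{l+2}$, with coordinates $(t,u_0,\dots,u_l)$, the divergence-free vector fields
$$X=\partial_t+\sum_{j=0}^{l-1}u_{j+1}\partial_{u_j},\qquad Y=\partial_{u_l}.$$

**Lemma V.3.** Let $\nu_\pm$ be finite positive measures on $\mathbb R^{l+2}$, and let $c_\pm$ be bounded Borel functions with $\inf(c_+-c_-)>0$. Suppose that both distributions $X\nu_\pm+Y(c_\pm\nu_\pm)$ are finite measures. Then every positive measure $\sigma$ with $\sigma\le\nu_+$ and $\sigma\le\nu_-$ is absolutely continuous.

*Proof.* This is an instance of the principle in [12], [13]. We give a proof in Appendix B. ∎

By Lemma V.1, it suffices to prove case ii) of Proposition II.1 when $a=b$ is a regular arc. Let $t$ be uniform on $I$, let $x\sim\mu$ be independent of $t$, and draw $x'$ from $\mu_{W_t,W_tx}$. Then $(t,x,x')$ and $(t,x',x)$ have the same distribution, and $W_tx=W_tx'$ almost surely.

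Suppose that the assertion fails. Then, with positive probability, $x\ne x'$ and $W_tx\in N_{W_t}$. On this event, $F_{x-x'}$ has a zero at $t$ of finite order at least $n$. By symmetry, continuity, and countable subadditivity, there are $l\ge n-1$, $q\in\mathbb Q$, a compact interval $I_0\subset I$, and closed balls $B_\pm$ with the following two properties. First,
$$\pm\big(F_z^{(l+1)}(t)-q\big)>0\quad\text{for all }(t,z)\in I_0\times B_\pm. \tag{5}$$
Second, with $\Phi(t,z)=(t,F_z(t),\dots,F_z^{(l)}(t))$, the event
$$t\in I_0,\quad x\in B_+,\quad x'\in B_-,\quad \Phi(t,x)=\Phi(t,x'),\quad W_tx\in N_{W_t}$$
has positive probability.

Let $\sigma\neq0$ be the unnormalized distribution of $\Phi(t,x)$ on this event. It is carried by the Lebesgue null set $\{(t,u):(u_0,\dots,u_{n-1})\in N_{W_t}\}$. Moreover, $\sigma\le\nu_\pm$, where
$$\nu_\pm=|I|^{-1}\,\Phi(\lambda^1|_{I_0}\times\mu|_{B_\pm}).$$
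Let $c_\pm$ be the conditional mean of $F_z^{(l+1)}(t)$ given $\Phi(t,z)$, taken on $I_0\times B_\pm$. By (5) and compactness, we can choose bounded versions with $\inf(c_+-c_-)>0$. Every test function $\varphi$ satisfies
$$\frac d{dt}\varphi(\Phi(t,z))=(X\varphi)(\Phi(t,z))+F_z^{(l+1)}(t)\,(Y\varphi)(\Phi(t,z)).$$
Integration over $I_0\times B_\pm$ gives
$$\Big|\int(X\varphi+c_\pm Y\varphi)\,d\nu_\pm\Big|\le2|I|^{-1}\sup|\varphi|.$$
Lemma V.3 now shows that $\sigma$ is absolutely continuous, a contradiction.

### C. Generic Matrices

By Section V-B with $n=1$, Lemma V.2 applies to the property "$x\notin S^\nu_u$ or $w_u^\nu(x)=1$." Fix $A$ satisfying its conclusion, and set $U=\{w_A<1\}$ and $\tau=A(\mu|_U)$. By (4) and (1), $a_i(\nu_{y'}|_U)\ll\lambda^1$ for $A^i\mu$-a.a. $y'$. Thus, for every $i$, the measure $\tau$ vanishes on each Borel set whose sections parallel to the $i$-th axis are all $\lambda^1$-null.

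This property implies $\tau\ll\lambda^n$, by induction on $n$. The case $n=1$ is trivial. The marginal of $\tau$ on the first $n-1$ coordinates inherits the property and is therefore absolutely continuous. Given a $\lambda^n$-null Borel set, the points $y'\in\mathbb R^{n-1}$ over which its section has positive length form a null set for this marginal. The rest of the set is $\tau$-null by the property for $i=n$.

Hence $\mu(U\cap S_A)=\tau(N_A)=0$, which proves case i). ∎

## VI. Proof of Theorem III.1 (Exact Error Probability)

In Sections VI-A and VI-B, we take $n=1$ and fix a regular arc $b$. We write $S_t$ and $w_t$ for the objects associated with the row $b(t)$. Thus $x\notin S_t$ means that
$$M(t,x):=\sup_{r>0}r^{-1}\mu\{x':|F_{x'-x}(t)|\le r\}<\infty.$$

### A. Nearby Graphs Rarely Cross

For a compact interval $J\subset I$, set
$$\mathcal C(x,J,r,\delta)=\{x':|x'-x|\le\delta,\ \|F_{x'-x}\|_J\le r,\ F_{x'-x}\text{ has a zero in }J\},$$
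and let
$$\kappa_\delta(t,x)=\sup\{r^{-1}\mu(\mathcal C(x,J,r,\delta)):r>0,\ t\in J,\ 0<|J|<\delta\}.$$
Rational $r$ and rational endpoints suffice in the supremum, so $\kappa_\delta$ is Borel.

**Lemma VI.1.** For every $x$, $\lim_{\delta\to0}\kappa_\delta(t,x)=0$ for a.a. $t$ with $M(t,x)<\infty$.

*Proof.* Fix $C$ and let $\Theta=\{t:M(t,x)\le C\}$. We may assume $\Theta\neq\emptyset$, so that $\mu(\{x\})=0$. Let $\Theta'\subseteq\Theta$ consist of the points at which $\Theta$ has Lebesgue density one. Define a measure on $I$ by
$$\tau_\delta(E)=\int_{0<|x'-x|\le\delta}\ \sum_{t\in E\cap\Theta':\,F_{x'-x}(t)=0}\frac1{|F'_{x'-x}(t)|}\,d\mu(x'),$$
where $1/0=\infty$. For open $E$, the inner sum is at most
$$\liminf_{\eta\to0}\frac1{2\eta}\big|\{t\in E\cap\Theta:|F_{x'-x}(t)|\le\eta\}\big|.$$
Fatou's lemma and Fubini's theorem therefore give $\tau_\delta(E)\le C|E|/2$. In particular, $\tau_{1/j}$ has a density $f_j$. Dominated convergence gives $\tau_{1/j}(I)\to0$, so $\inf_jf_j=0$ almost everywhere.

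Now let $t\in\Theta\cap J$. By (R2), each $x'\in\mathcal C(x,J,r,\delta)$ satisfies $\|F'_{x'-x}\|_J\le Br/|J|$. Those $x'$ for which $F_{x'-x}$ has a zero in $J\cap\Theta'$ thus have total mass at most $Br\,\tau_\delta(J)/|J|$.

For the others, take a relatively open set $O\subseteq J$ containing $J\setminus\Theta'$. The closure of each component $V$ of $O$ contains a point $t_V\in\Theta$: take $t$ if $V=J$, and an endpoint outside $O$ otherwise. A zero in $V$ forces $|F_{x'-x}(t_V)|\le Br|V|/|J|$, so the corresponding $x'$ have mass at most $CBr|V|/|J|$. Summing over $V$ and taking the infimum over $O$, we obtain
$$\frac{\mu(\mathcal C(x,J,r,\delta))}r\le B\,\frac{\tau_\delta(J)+C|J\setminus\Theta|}{|J|}.$$
By Lebesgue's differentiation theorem, $\lim_{\delta\to0}\kappa_\delta(t,x)\le Bf_j(t)$ for a.a. $t\in\Theta$ and all $j$. ∎

### B. One Measurement

**Lemma VI.2.** For $(\lambda^1\times\mu)$-a.a. $(t,x)$, either $x\in S_t\cup R_1(\mu)$ or $w_t(x)=0$.

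The idea is that, if two graphs separate too quickly, other graphs must fill the gap between them. To get there, they have to cross more graphs than Lemma VI.1 permits.

*Proof.* Suppose that the assertion fails on a set of positive measure. Put $\Phi(t,x)=(t,F_x(t))$. A subscript $t$ on a subset of a product space denotes its section at $t$.

*Step 1: Uniform bounds.* By Appendix C, the set of failure has a Borel subset $G_0$ of positive measure on which $\Phi$ is one-to-one and $M\le C$, for some $C$. By (1), the image of $(\lambda^1\times\mu)|_{G_0}$ under $\Phi$ has a density $p$. Choose $0<c\le C$ such that $G_1=G_0\cap\{p\circ\Phi\ge c\}$ has positive measure, and set
$$L=9C/c,\qquad\varepsilon=c/(16L).$$
Lemma VI.1 provides $\delta>0$ and a compact set $G\subseteq G_1$ of positive measure and diameter at most $\delta$ such that
$$\kappa_\delta\le\varepsilon\quad\text{on }G. \tag{6}$$

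Let $H=\Phi(G)$. Since $\Phi$ is one-to-one on $G_0$, the image of $(\lambda^1\times\mu)|_G$ equals $p\lambda^2|_H\ge c\lambda^2|_H$. Thus the lower bound $c$ survives the passage to $G$. For a.a. $t$ and all intervals $E$, we consequently have
$$\mu\{x'\in G_t:F_{x'}(t)\in E\}\ge c\,|E\cap H_t|.$$
Apply the density theorem to the sections $H_t$. This yields $r_0>0$ and a Borel set $G'\subseteq G$ of positive measure such that
$$\mu\{x'\in G_t:F_{x'-x}(t)\in E\}\ge cr/4 \tag{7}$$
whenever $(t,x)\in G'$, $0<r\le r_0$, and $E\subseteq[-r,r]$ is an interval of length $r/2$.

Let $G''$ consist of those $(t,x)\in G'$ for which $t$ is a density point of $\{s:(s,x)\in G'\}$. It has full measure in $G'$. We claim that, for each $(t,x)\in G''$, there is a $j\in\mathbb N$ with
$$|x'-x|\le j\,|F_{x'-x}(t)|\quad\text{for all }x'\in G_t. \tag{8}$$

*Step 2: Choice of scales.* Suppose that (8) fails for all $j$ at some $(t,x)\in G''$, and write $\Delta_{x'}=F_{x'-x}$. Let $\ell_0>0$ be small. By (R1), $v\mapsto\|F_v\|_{[t,t+\ell_0]}$ is a norm. Hence some $x_0\in G_t$ satisfies
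$$\|\Delta_{x_0}\|_{[t,t+\ell_0]}>L\rho_0,\qquad\text{where }\rho_0=|\Delta_{x_0}(t)|.$$
Here $\rho_0>0$ because $\Phi$ is one-to-one. The continuous function
$$\ell\mapsto\max_{x'\in G_t}\frac{\|\Delta_{x'}\|_{[t,t+\ell]}}{\max\{\rho_0,|\Delta_{x'}(t)|\}}$$
is at most $1$ at $0$ and exceeds $L$ at $\ell_0$. Choose $\ell\in(0,\ell_0)$ at which it equals $L$, and a maximizer $x^*$. With $J=[t,t+\ell]$ and $\rho=\max\{\rho_0,|\Delta_{x^*}(t)|\}$, we have
$$\|\Delta_{x^*}\|_J=L\rho,\qquad \|\Delta_{x'}\|_J\le L\max\{\rho,|\Delta_{x'}(t)|\}\quad\text{for all }x'\in G_t. \tag{9}$$
Since $(L-1)\rho\le\ell\delta\|b'\|_I$, taking $\ell_0$ small ensures $\ell<\delta$ and $L\rho\le r_0$.

Replacing $b$ by $-b$ if necessary, assume $\max_J\Delta_{x^*}=L\rho$. By (R2), $\Delta_{x^*}\ge L\rho/2$ on a subinterval of $J$ of length $\ell/(2B)$. As $t$ is a density point, for small $\ell_0$ this subinterval contains an $s>t$ with
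$$(s,x)\in G',\qquad\Delta_{x^*}(s)\ge L\rho/2.$$

*Step 3: Two barriers.* Define
$$
\begin{aligned}
D^+&=\{x'\in G_t:\rho<\Delta_{x'}(t)\le2\rho\}\setminus\mathcal C(x^*,J,3L\rho,\delta),\\
D^-&=\{x'\in G_t:-2\rho\le\Delta_{x'}(t)<-\rho\}\setminus\mathcal C(x,J,3L\rho,\delta).
\end{aligned}
$$
Using (7) with $r=2\rho$, and (6) at $(t,x^*)$ and $(t,x)$, we get
$$\mu(D^\pm)\ge c\rho/2-3\varepsilon L\rho=5c\rho/16. \tag{10}$$
By (9), every $x'\in D^\pm$ satisfies $\|\Delta_{x'}\|_J\le2L\rho$ and $\|\Delta_{x'}-\Delta_{x^*}\|_J\le3L\rho$. The definition of $D^\pm$ therefore implies that, throughout $J$, $\Delta_{x'}>\Delta_{x^*}$ for $x'\in D^+$ and $\Delta_{x'}<0$ for $x'\in D^-$. In particular,
$$\Delta_{x'}(s)>L\rho/2\ \text{ on }D^+,\qquad\Delta_{x'}(s)<0\ \text{ on }D^-. \tag{11}$$

*Step 4: A graph that crosses a barrier.* By (7) at $(s,x)$ with $r=L\rho$, and by $M(t,x)\le C$,
$$\mu\{z\in G_s:0\le\Delta_z(s)\le L\rho/2\}\ge cL\rho/4>2C\rho\ge\mu\{z:|\Delta_z(t)|\le2\rho\}.$$
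Hence there is a $z\in G_s$ with $0\le\Delta_z(s)\le L\rho/2$ and $|\Delta_z(t)|>2\rho$.

Let $J'=[s',s]$ be the largest subinterval of $[t,s]$ ending at $s$ on which $|\Delta_z|\le2L\rho$. It has positive length, and either $s'=t$ or $|\Delta_z(s')|=2L\rho$. In both cases, $\Delta_z(s')\neq0$ and $|\Delta_z(s')|\ge|\Delta_{x'}(s')|$ for all $x'\in D^+\cup D^-$.

If $\Delta_z(s')>0$, then (11) shows that $F_{x'-z}=\Delta_{x'}-\Delta_z$ has a zero in $J'$ for every $x'\in D^+$. If $\Delta_z(s')<0$, the same holds for $D^-$. So one of these two sets is contained in $\mathcal C(z,J',4L\rho,\delta)$. By (6) at $(s,z)$, its mass is at most $4\varepsilon L\rho=c\rho/4$. This contradicts (10) and proves (8).

*Step 5: Conclusion.* Choose $t$ with $\mu(G''_t)>0$. For fixed $j$, the points of $G''_t$ satisfying (8) form a Lipschitz image of a subset of $\mathbb R$. Thus $G''_t$ is countably $1$-rectifiable, and $\mu|_{G''_t}\ll\mathscr H^1$ by (1). As $G''_t$ is disjoint from $R_1(\mu)$, this contradicts Lemma III.1. ∎

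### C. Proof of Proposition III.1

We use Stepanov's theorem [18, 3.1.4 and 3.1.8]. It states that, for a measurable mapping on $\mathbb R^n$, the domain of each approximate partial derivative is measurable, and a.a. of the intersection of these domains is covered by countably many sets on which the mapping is Lipschitz.

By Lemma VI.2, Lemma V.2 applies to the property "$x\in S_u^\nu\cup R_1(\nu)$ or $w_u^\nu(x)=0$." Fix $A$ satisfying its conclusion, and suppose that $\{w_A>0\}\setminus(S_A\cup R)$ has positive measure. By Appendix C, it has a Borel subset of positive measure on which $A$ is one-to-one. By (1), the image of $\mu$ restricted to this subset has a density. Discarding the points over which that density vanishes, we find a compact subset $T$ of positive measure such that $A(\mu|_T)$ and $\lambda^n|_{AT}$ have the same null sets. Let $h=(A|_T)^{-1}$, extended by zero outside $AT$.

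Fix $i$. The Borel set $\{(y_i,y'):y_i\in N_{a_i}^{\nu_{y'}}\}$ is $\lambda^n$-null, hence $A(\mu|_T)$-null. For $A^i\mu$-a.a. $y'$, it follows that
$$\nu_{y'}\big(T\cap S^{\nu_{y'}}_{a_i}\big)=0,\qquad\text{and hence}\qquad a_i(\nu_{y'}|_T)\ll\lambda^1. \tag{12}$$
By (4) and the choice of $A$, the measure $\nu_{y'}|_T$ is then carried by $R_1(\nu_{y'})$, and thus by countably many $C^1$-curves. The critical values of $x\mapsto\langle a_i,x\rangle$ on these curves form a null set. By (12), $\nu_{y'}|_T$ is therefore carried by countably many $C^1$-arcs $\phi_j$ parametrized so that $\langle a_i,\phi_j(s)\rangle=s$.

Again by (12), for $\nu_{y'}$-a.a. $x\in T$ the number $\langle a_i,x\rangle$ is a point of density one in one of the sets
$$\{s:h(s,y')=\phi_j(s)\}.$$
So the $i$-th approximate partial derivative of $h$ exists at $Ax$. Integrating over $y'$ shows that it exists at $\lambda^n$-a.a. points of $AT$.

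This holds for every $i$. By Stepanov's theorem, $T$ is countably $n$-rectifiable after removal of a $\mu$-null set. Since $\mu|_T\ll\mathscr H^n$ and $T\cap R=\emptyset$, this contradicts Lemma III.1. ∎

### D. Proof of (2)

The area formula [17, Theorem 2.91] states that, for Borel $f\ge0$,
$$\int_RfJ_A\,d\mathscr H^n=\int\sum_{x\in R,\,Ax=y}f(x)\,d\lambda^n(y).$$
It implies $\lambda^n(A(R\setminus R_A))=0$ and $A(\mu|_{R_A})=p_{\rm sum}\lambda^n$. Hence $R_A=R\setminus S_A$ up to a $\mu$-null set. Let $p$ be the density of the absolutely continuous part of $A\mu$. The area formula and uniqueness of disintegration also give
$$p(y)\,\mu_{A,y}|_{R_A}=\sum_{x\in R_A,\,Ax=y}\frac{\theta(x)}{J_A(x)}\,\delta_x\quad\text{for $\lambda^n$-a.a. }y.$$

By Proposition III.1, $\mu_{A,y}$ has no further atoms for $A\mu$-a.a. $y\notin N_A$. These $y$ therefore contribute $\int p_{\max}\,d\lambda^n$ to (3). By Proposition II.1, the set $N_A$ contributes $P_{\rm s}(A)$. This proves the first line of (2). The second follows from
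$$\mu(S_A\cup R)=P_{\rm s}(A)+\int p_{\rm sum}\,d\lambda^n.\qquad∎$$

## Appendix A. Proof of Lemma V.1

Suppose that the derivatives of order at most $k$ of a smooth curve $b$ span $\mathbb R^m$ at $t_0$. Near $t_0$, we then have $\max_{j\le k}|F_v^{(j)}|\ge c|v|$ for some $c>0$. Let $J$ be a nearby interval of length $\ell\le1$, and let $P$ be the Taylor polynomial of $F_v$ of degree $k$ at an endpoint of $J$. Equivalence of norms on polynomials and Taylor's theorem give
$$\|P\|_J\ge c'\ell^k|v|,\qquad\ell\|P'\|_J\le C\|P\|_J,$$
$$\|F_v-P\|_J+\ell\|F_v'-P'\|_J\le C\ell^{k+1}|v|,$$
with positive constants independent of $v$ and $J$. For small $\ell$, these imply (R2). So $b$ is a regular arc on a neighborhood of $t_0$, which proves the second assertion.

For the first, suppose that the vectors $\partial^\alpha a(\omega_0)$, $|\alpha|\le k$, span $\mathbb R^m$. Put
$$N=(k+1)^d,\qquad N_j=N+(k+1)^{j-1},\qquad\gamma(t)=(t^{N_1},\dots,t^{N_d}).$$
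The integers $\sum_j\alpha_jN_j$, $|\alpha|\le k$, are distinct and smaller than $(k+1)N$. Moreover,
$$a(\omega_0+\gamma(t))=\sum_{|\alpha|\le k}\frac{\partial^\alpha a(\omega_0)}{\alpha!}\,t^{\sum_j\alpha_jN_j}+O(|t|^{(k+1)N}).$$
Hence the $t$-derivatives of $a(\omega+\gamma(t))$ of order less than $(k+1)N$ span $\mathbb R^m$ at $(\omega_0,0)$. By continuity, they do so for $|t|<t_1$ and all $\omega$ in a ball $U$ about $\omega_0$.

Each curve $t\mapsto a(\omega+\gamma(t))$ is thus locally a regular arc and avoids $\mathcal Z$ for a.a. $|t|<t_1$. By Fubini's theorem, $a^{-1}(\mathcal Z)\cap(U+\gamma(t))$ is null for a.a. $|t|<t_1$. For small $t$, the set $U+\gamma(t)$ is a neighborhood of $\omega_0$. Countably many such neighborhoods cover a.a. of $\Omega$. ∎

## Appendix B. Proof of Lemma V.3

We follow the compactness method of [12], [13]. Identify $(u_0,\dots,u_l)$ with the polynomial $P$ of degree at most $l$ satisfying $P^{(j)}(0)=u_j$. The product
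$$(t,P)(\tilde t,\tilde P)=(t+\tilde t,\ P(\cdot+\tilde t)+\tilde P)$$
makes $\mathbb R^{l+2}$ a stratified group, with dilations $D_r(t,u)=(rt,(r^{l+1-j}u_j)_j)$. Lebesgue measure is a bi-invariant Haar measure. The fields $Z_1=X$ and $Z_2=Y$ are left-invariant and form a basis of the first layer. We use the group convolution $(\beta*K)(z)=\int K(\xi^{-1}z)\,d\beta(\xi)$.

We need the following classical fact. There are locally integrable kernels $K_1,K_2$ such that every compactly supported distribution $f$ satisfies
$$f=\sum_j(Z_jf)*K_j, \tag{13}$$
and such that, for $f\in C_c^\infty$ and $\alpha>0$,
$$\lambda^{l+2}\{|(Z_kf)*K_j|>\alpha\}\le C\|f\|_{L^1}/\alpha. \tag{14}$$
For $l=0$, take $K_j(z)=z_j/(2\pi|z|^2)$. For $l\ge1$, take the right-invariant first-layer derivatives of the homogeneous fundamental solution of $Z_1^2+Z_2^2$ [19, Theorem 2.1 and Corollary 2.8]. The operators in (14) are convolutions with kernels of type zero. They are bounded on $L^2$ [19, Proposition 1.9] and hence of weak type $(1,1)$ [20, Chapter III].

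Suppose that $\sigma$ is not absolutely continuous. After restriction and multiplication of all measures by a constant, we may assume that $\sigma$ is a probability measure on a compact null set.

*Step 1: Solving for $Z_j\sigma$.* Let $\mathcal V$ be the vector space of distributions that can be written as $\beta+Z_1e_1+Z_2e_2$, with finite measures $\beta,e_1,e_2$ and $\|e_1\|+\|e_2\|$ arbitrarily small. Given a bounded Borel function $h$, we can approximate $h\sigma$ in total variation by $\psi\nu_\pm$ with $\psi\in C_c^\infty$. By the product rule, $X(\psi\nu_\pm)+Y(c_\pm\psi\nu_\pm)$ is a finite measure. Therefore
$$\Lambda_\pm(h):=X(h\sigma)+Y(c_\pm h\sigma)\in\mathcal V.$$
For $h=1/(c_+-c_-)$, we have
$$Y\sigma=\Lambda_+(h)-\Lambda_-(h),\qquad X\sigma=\Lambda_-(c_+h)-\Lambda_+(c_-h).$$
So, for every $\varepsilon\in(0,1)$, there are finite measures with
$$Z_j\sigma=\beta_j+\sum_kZ_ke_{jk},\qquad\sum_{j,k}\|e_{jk}\|\le\varepsilon.$$

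*Step 2: Localization.* Fix a nonzero $\chi\in C_c^\infty$ with $\chi\ge0$. Choose $r>0$ with $r\sum_j\|\beta_j\|\le1$. For a group element $\xi$, let $T(z)=D_{1/r}(\xi^{-1}z)$, and set
$$\sigma'=\chi\,T\sigma,\qquad e'_{jk}=\chi\,Te_{jk},$$
$$\beta_j'=(Z_j\chi)\,T\sigma+r\chi\,T\beta_j-\sum_k(Z_k\chi)\,Te_{jk}.$$
Since $Z_j(T\tau)=rT(Z_j\tau)$ for every measure $\tau$, we have
$$Z_j\sigma'=\beta'_j+\sum_kZ_ke'_{jk}. \tag{15}$$
For $\psi\in C_c$ and finite $\tau$, Fubini's theorem gives $\int\|\psi\,T\tau\|\,d\xi=\det(D_r)\|\psi\|_{L^1}\|\tau\|$. Consequently,
$$\int\Big(\sum_j\|\beta_j'\|+\varepsilon^{-1}\sum_{j,k}\|e'_{jk}\|\Big)d\xi\le C\int\|\sigma'\|\,d\xi,$$
with $C$ depending only on $\chi$. Choose $\xi$ with $\sigma'\neq0$ at which this inequality holds between the integrands, and divide by $\|\sigma'\|$. We obtain a probability measure $\sigma_\varepsilon$ on a compact null set that satisfies (15) with $\|\beta_j'\|\le C$ and $\|e'_{jk}\|\le C\varepsilon$. All these measures are supported in $\operatorname{supp}\chi$.

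*Step 3: Compactness.* Let $U$ be a bounded open set containing $\operatorname{supp}\chi$, and put $h_\varepsilon=\sum_j\beta'_j*K_j$. The translates $K_j(\xi^{-1}\,\cdot)$, $\xi\in\operatorname{supp}\chi$, form a compact subset of $L^1(U)$. The functions $h_\varepsilon$ lie in a fixed multiple of its closed absolutely convex hull, so they form a precompact family in $L^1(U)$.

By (13),
$$\sigma_\varepsilon-h_\varepsilon=\sum_{j,k}(Z_ke'_{jk})*K_j. \tag{16}$$
Paired with a fixed test function, the right-hand side is $O(\varepsilon)$.

Next, convolve (16) on the left with a smooth approximate identity $\varphi_\eta\geq0$ whose support shrinks to the origin. This operation commutes with $Z_k$, so (14) gives
$$\lambda^{l+2}\{|\varphi_\eta*\sigma_\varepsilon-\varphi_\eta*h_\varepsilon|>\alpha\}\le C'\varepsilon/\alpha.$$
As $\eta\to0$, the measure of the support of $\varphi_\eta*\sigma_\varepsilon$ tends to zero, and $\varphi_\eta*h_\varepsilon\to h_\varepsilon$ in $L^1(U)$. Hence
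$$\lambda^{l+2}\{z\in U:|h_\varepsilon(z)|>2\alpha\}\le C'\varepsilon/\alpha.$$
Thus $h_\varepsilon\to0$ in measure as $\varepsilon\to0$, and by precompactness also in $L^1(U)$. By (16), $\sigma_\varepsilon\to0$ in distributions on $U$. This is impossible for probability measures on $\operatorname{supp}\chi$. ∎

## Appendix C. Tools from (Geometric) Measure Theory

### A. Conditional Distributions and the Decoder

Let $Q_j(y)$ be the half-open dyadic cube of side $2^{-j}$ containing $y$. Define $\mu_{A,y}$ as the weak limit of $\mu(\,\cdot\mid A^{-1}Q_j(y))$ whenever these measures are defined and converge to a probability measure. Otherwise, set $\mu_{A,y}=\delta_0$. By martingale convergence, this is a version of the conditional distribution for every $\mu$ and $A$. It is jointly Borel in $(\mu,A,y)$, with the weak topology on probability measures.

It follows that $w_A^\mu(x)$ is jointly Borel. So are the conditions $y\in N_A^\mu$ and $x\in R_n(\mu)$, since rational radii suffice in their definitions. This justifies our applications of Lemma V.2.

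The Lusin–Novikov theorem [21, Theorem 18.10] states that a Borel set with countable sections is a countable union of graphs of Borel mappings with Borel domains. Apply it to
$$\{(A,y,x):Ax=y,\ w_A(x)>0\},$$
whose sections over $(A,y)$ are countable. It follows that $\{(A,x):w_A(x)>0\}$ is a countable union of Borel sets on which $(A,x)\mapsto(A,Ax)$ is one-to-one.

Enumerate the graphs, and let $g(A,y)$ be the first point over $(A,y)$ of maximal $\mu_{A,y}$-mass. Set $g(A,y)=0$ if the section is empty. Then $g$ is Borel. Every Borel decoder $h$ satisfies
$$\mathrm P[h(A\mathsf x)=\mathsf x]=\int\mu_{A,y}(\{h(y)\})\,d(A\mu)(y),$$
which proves (3).

### B. Proof of Lemma III.1

Restricting $\mu$ to a Borel set preserves its upper and lower densities at $\mu$-a.a. points of that set [14, Corollary 2.14].

Preiss's theorem [14, Theorem 17.8] states that a Radon measure whose $n$-density exists and is positive and finite almost everywhere is absolutely continuous with respect to $\mathscr H^n$ and carried by a countably $n$-rectifiable set. It applies to $\mu|_R$. Moreover, $\mu$-null subsets of $R$ are $\mathscr H^n$-null because $\theta>0$ [14, Theorem 6.9]. Hence $R$ is countably $n$-rectifiable.

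Conversely, a finite measure $f\mathscr H^n|_E$ with $E$ countably $n$-rectifiable has density $f$ at a.a. points with respect to that measure [17, Theorem 2.83]. Applying this to $\mu|_R$ and to $\mu|_E$ gives the remaining assertions. ∎
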